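\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sbr}{\operatorname{sbr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{The Index of the Center of a Finite $p$-Group\\ of Given Subgroup Breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite $p$-group $G$ has subgroup breadth $k$ if its largest
conjugacy class of subgroups has size $p^k$. Bohanon conjectured that
then $|G:Z(G)|\le p^{3k}$ for odd $p$ and $|G:Z(G)|\le 2^{3k+1}$ for
$p=2$. This is known for $k=1$. We disprove the conjecture for every
prime. Among groups of class at most $c$, where $c\ge 2$, the largest
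value of $\log_p|G:Z(G)|$ has order of magnitude exactly
$k^{2-1/(c+1)}$. Among all $p$-groups it lies between constant
multiples of $k^2/\log k$ and $k^2$. For an arbitrary group whose
subgroups have at most $n$ conjugates each, the index of the center is
at most $n^{O(\log n)}$, and no polynomial bound exists.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

A group whose subgroups are close to being normal is expected to be
close to being abelian. The basic result of this kind is due to B.~H.
Neumann \cite{Neu}: every subgroup of $G$ has finitely many conjugates
if and only if $|G:Z(G)|$ is finite. For a finite $p$-group $G$, the
{\it subgroup breadth} $\sbr(G)$ is the largest integer $k$ such that
$|G:N_G(H)|=p^k$ for some $H\le G$.

Several authors have studied the quantitative side of Neumann's
theorem. Macdonald \cite{Mac} gave an explicit bound for $|G:Z(G)|$.
For $p$-groups of subgroup breadth $k$, the exponent in his bound grows
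like $k^3$, see \cite[Section 2]{Boh}. Cutolo, Smith and Wiegold
\cite{CSW1} bounded the nilpotency class in terms of $k$, and they
proved in \cite{CSW2} that $|G:Z(G)|\le p^4$ if $k=1$. For $k=1$,
Bohanon \cite{Boh} obtained the sharp bounds $p^3$ for odd $p$ and $16$
for $p=2$. He also searched by computer for small counterexamples to
the case $k=2$ of the following statement, and found none.

\medskip

\noindent{\bf Conjecture} (\cite[Conjecture 6.1]{Boh}). {\it If $G$ is
a finite $p$-group with $\sbr(G)=k$, then $|G:Z(G)|\le p^{3k}$ for
$p>2$, and $|G:Z(G)|\le 2^{3k+1}$ for $p=2$.}

\medskip

Another way to have many normal subgroups is to be {\it
metahamiltonian}, that is, non-abelian with all non-abelian subgroups
normal. Fang and An \cite{FA} classified the finite metahamiltonian
$p$-groups. Their work rests on a criterion of An and Zhang \cite{AZ}:
a non-abelian $p$-group $G$ is metahamiltonian exactly when each
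non-abelian subgroup contains $G'$. So these subgroups are normal
because any two non-commuting elements already generate all
commutators.

We use a quantitative form of this idea to disprove the conjecture. We
build a small group $K$ with a central subgroup $E$ such that a
subgroup with many independent generators must contain most of $E$.
Then we adjoin a large group of central automorphisms which are trivial
modulo $E$. They make the index of the center large, but they create
few conjugates of any one subgroup. The conjecture fails already in
class $2$, and for each fixed class we find the true order of magnitude
of $\log_p|G:Z(G)|$. Without a bound on the class, we lower Macdonald's
exponent from cubic to quadratic, and our examples come within a factor
$O(\log k)$ of the new exponent. We do not remove this last factor.

The upper bound extends to all groups, finite or not. Hence the best
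bound in Neumann's theorem is $n^{(\log n)^{1+o(1)}}$, where $n$ bounds
the number of conjugates of a subgroup.

The tools are collected in Section 2. We treat $p$-groups of bounded
class in Section 3, $p$-groups of any class in Section 4, and arbitrary
groups in Section 5. The diagram shows, up to constant factors, the
largest value of $\log_p|G:Z(G)|$ in the two cases for $p$-groups.

\begin{center}
\setlength{\unitlength}{.9mm}
\begin{picture}(130,42)
\put(65,38){\makebox(0,0){$G$ is a finite $p$-group with $\sbr(G)\le k$}}
\put(65,34){\vector(-3,-1){33}}
\put(65,34){\vector(3,-1){33}}
\put(30,19){\makebox(0,0){$c(G)\le c$}}
\put(100,19){\makebox(0,0){$c(G)$ is arbitrary}}
\put(30,15){\vector(0,-1){7}}
\put(100,15){\vector(0,-1){7}}
\put(30,4){\makebox(0,0){$k^{2-1/(c+1)}$}}
\put(100,4){\makebox(0,0){between $k^2/\log k$ and $k^2$}}
\end{picture}
\end{center}

\section{Preliminaries}

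Logarithms with no indicated base are to base $2$. Dimensions are over
$\Fp$, and elementary abelian $p$-groups are regarded as vector spaces.
For a finite $p$-group $G$, we write $c(G)$ for the nilpotency class and
$\gamma_n(G)$ for the terms of the lower central series, and we put
$$\Delta(G)=\Phi(G')\gamma_3(G).$$
Let $f_p(k)$ be the supremum of $\log_p|G:Z(G)|$ over the finite
$p$-groups with $\sbr(G)\le k$. Let $f_{p,c}(k)$ be the supremum over
those which also satisfy $c(G)\le c$.

A bound on the number of conjugates of subgroups is inherited by
subgroups and quotients. We also note that a finite cyclic group has at
most $j$ automorphisms which are trivial on its subgroup of index $j$.

\begin{thm}\label{Neumann}{\rm (See \cite{Neu})}
If every subgroup of a group $G$ has finitely many conjugates, then
$|G:Z(G)|$ is finite.
\end{thm}

\begin{thm}\label{IP}{\rm (See \cite{IP} or \cite[Theorem 12.26]{Isa})}
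If the irreducible characters of a finite $p$-group $G$ have degree at
most $p^j$, then $G$ has an abelian subgroup of index at most $p^{4j}$.
\end{thm}

\begin{thm}\label{Carter}{\rm (See \cite{Car})}
A finite soluble group has a self-normalizing nilpotent subgroup.
\end{thm}

The upper bounds come from the next two lemmas. The proof of the first
is in the spirit of Roquette \cite{Roq}.

\begin{lem}\label{abelian}
Suppose that $G$ is a finite $p$-group with $\sbr(G)\le k$. Then $G$
has an abelian subgroup of index at most $p^{4k}$ if $p>2$, and of
index at most $2^{4k+4}$ if $p=2$.
\end{lem}
\begin{proof}
Let $V$ be an irreducible complex $G$-module. Choose $H\le G$ maximal
such that the fixed space $V^H$ is non-zero, and let $N=N_G(H)$. Then
$N/H$ acts on $V^H$. By maximality, no non-trivial element of $N/H$
fixes a non-zero vector. Hence $N/H$ has no subgroup $C_p\times C_p$,
so it is cyclic or generalized quaternion. An irreducible $N$-submodule
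of $V^H$ therefore has degree $1$ if $p>2$, and degree at most $2$ if
$p=2$. By Frobenius reciprocity, $V$ has degree at most $p^k$ or
$2^{k+1}$, respectively. Now apply Theorem \ref{IP}.
\end{proof}

\begin{lem}\label{chain}
Suppose that $G$ is a finite $p$-group with $\sbr(G)\le k$, and that
$A$ is an abelian subgroup of index $p^m$. Then there are integers
$\mu_1,\dots,\mu_m\ge0$ such that:
\begin{enumerate}
\item[\rm(1)] $\log_p|G:Z(G)|\le m+\mu_1+\dots+\mu_m$;
\item[\rm(2)] $\mu_i\le k+1$ for all $i$;
\item[\rm(3)] if $c(G)\le c$, then the sum of any $d$ of the $\mu_i$ is
at most $k+c^2d^{c+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a chain $A=A_0<A_1<\dots<A_m=G$ with all indices equal to $p$,
and elements $g_i\in A_i\setminus A_{i-1}$. Let $D_i=C_A(A_i)$ and
$p^{\mu_i}=|D_{i-1}:D_i|$. Then $D_0=A$, $D_i=C_{D_{i-1}}(g_i)$ and
$D_m\le Z(G)$. This gives (1).

The normalizer of $\langle g_i\rangle$ in $D_{i-1}$ has index at most
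$p^k$ in $D_{i-1}$. It centralizes $g_i^p\in A_{i-1}$, so it induces at
most $p$ automorphisms on $\langle g_i\rangle$. This gives (2).

For (3), let $I$ be a set of $d$ indices,
$H=\langle g_i\mid i\in I\rangle$ and $N=N_A(H)$. The abelian group
$\gamma_j(H)/\gamma_{j+1}(H)$ is generated by $d^j$ elements. Hence
every subgroup of $H$ is generated by $cd^c$ elements.

Fix $i\in I$. The abelian group $Z(A_{i-1})$ contains $D_{i-1}$ and is
normalized by $g_i$. Its endomorphism $\theta:x\mapsto[x,g_i]$
satisfies $(1+\theta)^p=1$ and $\theta^c=0$. Thus
$p\theta\in\theta^2\ZZ[\theta]$, and so $p^{c-1}\theta=0$. Now $\theta$
maps $N\cap D_{i-1}$ into $H$, with kernel $N\cap D_i$. Its image is
abelian, of rank at most $cd^c$ and exponent at most $p^{c-1}$. Hence
$$|N\cap D_{i-1}:N\cap D_i|\le p^{c^2d^c}.$$
Finally,
$$p^k\ge|A:N|\ge\frac{|D_0:N\cap D_0|}{|D_m:N\cap D_m|}
=\prod_{i=1}^m\frac{|D_{i-1}:D_i|}{|N\cap D_{i-1}:N\cap D_i|}.$$
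Every factor is at least $1$. Keeping those with $i\in I$, we obtain
$k\ge\sum_{i\in I}(\mu_i-c^2d^c)$.
\end{proof}

All our examples are produced by the following lemma. Its hypothesis
$(*)$ replaces the condition of \cite[Theorem 2.6]{FA} that every
non-abelian subgroup contains the derived group.

\begin{lem}\label{key}
Suppose that $K$ is a finite $p$-group, $\pi:K\to B$ is an epimorphism
onto an elementary abelian group of rank $b$, and
$E\le Z(K)\cap\ker\pi$ is elementary abelian of rank $w$. Assume that
$$\dim\pi(L)\cdot\log_p|E:E\cap\Delta(L)|\le s
\quad\mbox{for all }L\le K.\eqno(*)$$
Then there is a finite $p$-group $G$ with
$$\sbr(G)\le\log_p|K|+s,\qquad |G:Z(G)|\ge p^{bw},\qquad
c(G)\le\max\{c(K),2\}.$$
\end{lem}
\begin{proof}
The abelian group $A=\Hom(B,E)$ acts faithfully on $K$ by
$x^a=x\cdot a(\pi(x))$. Let $G=K\rtimes A$, and extend $\pi$ to $G$ by
making it trivial on $A$. Then $E\le Z(G)$, $A$ centralizes $K'E$, and
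$$[g,a]=a(\pi(g))\quad\mbox{for all }g\in G,\ a\in A.$$
In particular, $AE/E$ is central in $G/E$, and $A\cap Z(G)=1$. Hence
$|G:Z(G)|\ge|A|=p^{bw}$.

Let $H\le G$, $U=\pi(H)$ and $L=K\cap HAE$. Then $HAE=LA$, so
$\pi(L)=U$ and $H'E=L'E$. As $E$ is central and elementary abelian,
$$\Phi(H')=\Phi(H'E)=\Phi(L'E)=\Phi(L').$$
As $AE$ centralizes $L'E$,
$$\gamma_3(H)=[H'E,HAE]=[L'E,LA]=\gamma_3(L).$$
Thus $\Delta(L)=\Delta(H)\le H$. It follows that every $a\in A$ with
$a(U)\le E\cap\Delta(L)$ normalizes $H$. By $(*)$, these elements form
a subgroup of index at most $p^s$ in $A$. Therefore
$|G:N_G(H)|\le|K|p^s$.

The case $H=G$ gives $\gamma_3(G)=\gamma_3(K)$. Since $A$ centralizes
$K'$, we get $\gamma_n(G)=\gamma_n(K)$ for all $n\ge3$.
\end{proof}

We shall verify $(*)$ by passing to Lie algebras in the usual way.

\begin{lem}\label{graded}
Suppose that $J=J_1\oplus\dots\oplus J_c$ is a finite graded
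associative $\Fp$-algebra. Then $1+J$ is a $p$-group of class at most
$c$. Let $L\le 1+J$, and let $\LL=\bigoplus\LL_n$ be the Lie subalgebra
of $J$ generated by the degree $1$ components of the elements of $L$.
Then:
\begin{enumerate}
\item[\rm(1)] $1+\LL_c\le\gamma_c(L)$;
\item[\rm(2)] if $\LL_n=J_n$ for $j\le n\le c$, then
$1+J_j+\dots+J_c\le\gamma_j(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi\in J_i$ and $\eta\in J_j$, and let dots denote terms of higher
degree. The commutator of $1+\xi+\cdots$ and $1+\eta+\cdots$ is
$1+(\xi\eta-\eta\xi)+\cdots$. If $i=j$, their product is
$1+(\xi+\eta)+\cdots$. Hence $c(1+J)\le c$, and for every
$\xi\in\LL_n$ the group $\gamma_n(L)$ contains an element
$1+\xi+\cdots$. This proves (1), and (2) follows by downward induction
on the degree.
\end{proof}

Let $F$ be the field of order $p^e$. Let $R=F[t]$ be the twisted
polynomial ring in which $t\alpha=\alpha^pt$ for $\alpha\in F$, and put
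$R_n=Ft^n$. Groups built from such rings are classical; in class $2$
they include Suzuki $2$-groups of Higman \cite{Hig}. The Lie bracket of
$R$ is
$$[\alpha t^i,\beta t^j]=(\alpha\beta^{p^i}-\beta\alpha^{p^j})t^{i+j}.$$

\begin{lem}\label{twisted}
Suppose that $i,j\ge1$.
\begin{enumerate}
\item[\rm(1)] If $0\ne\xi\in R_i$, then
$\{\eta\in R_j\mid[\xi,\eta]=0\}$ has dimension at most $i$.
\item[\rm(2)] If $X$ is a subspace of $R_i$ and $\lambda$ is a non-zero
linear form on $R_{i+j}$, then
$\{\eta\in R_j\mid\lambda([X,\eta])=0\}$ has codimension at least
$\dim X-i-j$ in $R_j$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\alpha\ne0$, the equation
$\alpha\beta^{p^i}=\beta\alpha^{p^j}$ has at most $p^i$ roots $\beta$.
This gives (1). For (2), write $\lambda(xt^{i+j})=\Tr(\kappa x)$ with
$0\neq\kappa\in F$. Then
$$\lambda([\alpha t^i,\beta t^j])=
\Tr\bigl((\kappa\alpha-\kappa^{p^i}\alpha^{p^{i+j}})\beta^{p^i}\bigr).$$
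This vanishes identically in $\beta$ for at most $p^{i+j}$ values of
$\alpha$. So the forms $\eta\mapsto\lambda([\xi,\eta])$ with $\xi\in X$
make up a space of dimension at least $\dim X-i-j$.
\end{proof}

\section{Finite $p$-groups whose nilpotency class is at most $c$}

In this section $c\ge2$ is fixed, and we determine the order of
magnitude of $f_{p,c}(k)$.

\begin{thm}\label{bounded}
There is $\varepsilon_c>0$, depending only on $c$, such that
$$\varepsilon_c\,k^{2-\frac1{c+1}}\le f_{p,c}(k)\le
24c^2\,k^{2-\frac1{c+1}}$$
for all primes $p$ and all $k\ge1$. Moreover, for every $p$ and every
integer $\tau\ge4$ there is a finite $p$-group $G$ with
$$c(G)\le c,\qquad\sbr(G)\le77c^2\tau^{c+1},\qquad
|G:Z(G)|\ge p^{\tau^{2c+1}}.$$
\end{thm}
\begin{proof}
The upper bound is Lemma \ref{upper} below. The groups $G$ are obtained
by applying Lemma \ref{key} to the groups $K$ of Lemma \ref{Kc} below.
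For $k\ge77c^24^{c+1}$, the lower bound follows on taking
$\tau=\lfloor(k/(77c^2))^{1/(c+1)}\rfloor$. A non-abelian group of
order $p^3$ shows that $f_{p,c}(k)\ge2$ for all $k\ge1$. So the
remaining values of $k$ are covered by decreasing $\varepsilon_c$.
\end{proof}

\begin{cor}\label{false}
For every prime $p$, Bohanon's conjecture fails for a finite $p$-group
of class $2$.
\end{cor}
\begin{proof}
Take $c=2$ and $\tau=31$. Then $k=\sbr(G)\le308\tau^3$, while
$\log_p|G:Z(G)|\ge961\tau^3>3k+1$.
\end{proof}

\begin{lem}\label{upper}
Suppose that $G$ is a finite $p$-group with $c(G)\le c$ and
$\sbr(G)\le k$, where $k\ge1$. Then
$\log_p|G:Z(G)|\le24c^2k^{2-1/(c+1)}$.
\end{lem}
\begin{proof}
By Lemma \ref{abelian}, we may apply Lemma \ref{chain} with $m\le8k$.
Let $d=\lfloor k^{1/(c+1)}\rfloor$. Divide $\{1,\dots,m\}$ into
$\lceil m/d\rceil\le17k^{1-1/(c+1)}$ sets of size at most $d$. On each
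set, the sum of the $\mu_i$ is at most $(1+c^2)k$. Hence
$$\log_p|G:Z(G)|\le8k+17(1+c^2)k^{2-1/(c+1)}\le24c^2k^{2-1/(c+1)},$$
as $c\ge2$.
\end{proof}

For the rest of the section, let
$$\tau\ge4,\qquad w=\tau^c,\qquad b=\tau^{c+1},\qquad B=\Fp^b.$$
Let $\mathcal U$ be the set of subspaces of $B$ of dimension at least
$4c\tau$. Note that $B\in\mathcal U$. We call a family
$(Y_U)_{U\in\mathcal U}$ of subspaces of a finite vector space $Y$
{\it large} if, for every $U\in\mathcal U$,
\begin{enumerate}
\item[(L1)] $\dim Y_U\ge2w$;
\item[(L2)] $Y_U=Y$ or $\dim Y_U\ge(\dim U)^2/(16c^2)$.
\end{enumerate}
The next proof adapts Ol'shanskii's count of isotropic subspaces
\cite{Ols}.

\begin{lem}\label{quotient}
Suppose that $(Y_U)$ is a large family in $Y$. Then there is a
surjective linear map $\theta:Y\to\Fp^w$ such that
$$\dim U\cdot\codim\theta(Y_U)\le64c^2b
\quad\mbox{for all }U\in\mathcal U.$$
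\end{lem}
\begin{proof}
Choose a linear map $\theta$ uniformly at random. By (L1), it fails to
be surjective with probability at most $p^{w-\dim Y}\le p^{-w}$. For
surjective $\theta$, the subspaces $U$ with $Y_U=Y$ satisfy the
inequality.

Fix $u\ge4c\tau$, and let $r$ be the least integer with $ru>64c^2b$.
Suppose that $\dim U=u$ and $Y_U\ne Y$. If $U$ violates the inequality,
then some $r$ independent linear forms on $\Fp^w$ vanish on
$\theta(Y_U)$. By (L1) and (L2), this has probability at most
$$p^{rw-r\dim Y_U}\le p^{-ru^2/(32c^2)}\le p^{-2ub}.$$
There are at most $p^{ub}$ subspaces of dimension $u$. So the total
probability of failure is at most $p^{-w}+\sum_{u\ge1}p^{-ub}<1$.
\end{proof}

\begin{lem}\label{embedding}
Suppose that $c\ge3$. Let $h=3cb$, and form the ring $R$ with $e=4h$.
Then there is a linear map $\varphi:B\to R_1$ with the following
property. If $Y_U$ is the degree $c$ component of the Lie algebra
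generated by $\varphi(U)$, then $(Y_U)$ is a large family in $Y=R_c$.
\end{lem}
\begin{proof}
Choose $\varphi$ uniformly at random. Let $v\ge8$, and fix linearly
independent vectors $x_{j,i}\in B$, where $1\le j\le c$ and
$1\le i\le2v$. The elements $y_{j,i}=\varphi(x_{j,i})$ are independent
and uniformly distributed in $R_1$. Put
$$X_1=\sum_i\Fp y_{1,i},\qquad X_{j+1}=\sum_i[X_j,y_{j+1,i}],\qquad
d_j=\min\{v^j,h\}.$$

Step 1: With probability at least $1-c4^vp^{-vh}$, we have
$\dim X_j\ge d_j$ for $1\le j\le c$.

Let $1\le j<c$. Condition on the elements which determine $X_j$, and
suppose that $X_j$ has a subspace $X$ of dimension $d_j$. Let
$S_i=\sum_{l\le i}[X,y_{j+1,l}]$, with $S_0=0$. Call $i$ {\it bad} if
$\dim S_{i-1}<h$ and $[\xi,y_{j+1,i}]\in S_{i-1}$ for some non-zero
$\xi\in X$. By Lemma \ref{twisted}(1), whatever the earlier choices,
$i$ is bad with probability at most
$$p^h\cdot p^h\cdot p^c/p^{4h}\le p^{-h}.$$
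So the probability of at least $v$ bad indices is at most
$4^vp^{-vh}$. If there are fewer, then either $\dim S_{2v}\ge h$, or at
least $v$ steps raise the dimension by $d_j$ each. In both cases
$\dim X_{j+1}\ge d_{j+1}$.

The same count applies to $X_1$. Here
$S_i=\sum_{l\le i}\Fp y_{1,l}$, and $i$ is bad if $\dim S_{i-1}<h$ and
$y_{1,i}\in S_{i-1}$.

\medskip

Step 2: The probability that $\dim X_{c-1}\ge h$ and $X_c\ne R_c$ is at
most $p^{-vh}$.

Condition on $X_{c-1}$, with $\dim X_{c-1}\ge h$. By Lemma
\ref{twisted}(2), a given non-zero linear form on $R_c$ vanishes on
$X_c$ with probability at most $p^{-2v(h-c)}$. There are fewer than
$p^{4h}$ such forms. Since $v\ge8$ and $h\ge4c$, we have
$4h-2v(h-c)\le-vh$.

\medskip

Step 3: Choice of $\varphi$.

For each $v$ there are at most $p^{2cvb}$ tuples $(x_{j,i})$, and
$$\sum_{v\ge8}p^{2cvb}(c+1)4^vp^{-vh}
=(c+1)\sum_{v\ge8}(4p^{-cb})^v<1.$$
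Hence some $\varphi$ avoids the exceptional events of Steps 1 and 2 for
all $v\ge8$ and all tuples.

Let $U\in\mathcal U$, $u=\dim U$ and $v=\lfloor u/(2c)\rfloor$. Then
$v\ge2\tau\ge8$ and $v\ge u/(4c)$. Choose a tuple inside $U$, so that
$X_c\le Y_U$. Then $\dim Y_U\ge\min\{v^c,h\}\ge2w$, which is (L1). If
$Y_U\ne R_c$, then $d_{c-1}\le\dim X_{c-1}<h$. Hence
$$\dim Y_U\ge d_c\ge d_{c-1}=v^{c-1}\ge v^2\ge u^2/(16c^2),$$
which is (L2).
\end{proof}

\begin{lem}\label{Kc}
There are $K$, $\pi:K\to B$ and $E$ as in Lemma {\rm\ref{key}} such
that $E$ has rank $w$, $c(K)\le c$, $|K|\le p^{13c^2b}$, and $(*)$
holds with $s=64c^2b$.
\end{lem}
\begin{proof}
If $\dim\pi(L)<4c\tau$, then the left side of $(*)$ is at most
$4c\tau w=4cb$. So in each case we need only consider subgroups $L$
with $U=\pi(L)\in\mathcal U$.

\medskip

Case 1: $c=2$.

Let $Y=\bigwedge^2B$ and $Y_U=\bigwedge^2U$. If $u=\dim U\ge8\tau$,
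then $\dim Y_U\ge u^2/4\ge16w$. So the family is large. Let $\theta$ be
given by Lemma \ref{quotient}.

Put $V=(\ZZ/p^2\ZZ)^b$ and $W=(\ZZ/p^2\ZZ)^w$, and use bars for
reduction modulo $p$. Let $x_1,\dots,x_b$ be the standard basis of $V$.
Define a bilinear map $\omega:V\times V\to W$ by letting
$\omega(x_i,x_j)$ be a lift of $\theta(\bar x_i\wedge\bar x_j)$ for
$i<j$, and $0$ for $i\ge j$. Let $K$ be the set $V\times W$ with product
$$(x,z)(x',z')=(x+x',\,z+z'+\omega(x,x')).$$
Then $K$ is a group with $c(K)\le2$ and $|K|\le p^{4b}$. Let
$\pi(x,z)=\bar x$, identify $W$ with $0\times W$, and let $E=pW$.

The commutator of $(x,z)$ and $(x',z')$ is
$\omega(x,x')-\omega(x',x)\in W$, and its reduction is
$\theta(\bar x\wedge\bar x')$. Thus the image of $L'$ in $W/pW$ is
$\theta(Y_U)$. Multiplication by $p$ is an isomorphism from $W/pW$ to
$E$, and it maps this image onto $pL'=\Phi(L')$. Hence
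$\log_p|E:E\cap\Delta(L)|=\codim\theta(Y_U)$, and $(*)$ follows.

\medskip

Case 2: $c\ge3$.

Take $\varphi$ and $(Y_U)$ from Lemma \ref{embedding}, and then
$\theta$ from Lemma \ref{quotient}. Let $J=tR/t^{c+1}R$ and
$$P=\{(x,g)\in B\times(1+J)\mid
\mbox{the degree $1$ component of $g$ is }\varphi(x)\}.$$
This is a subgroup of $B\times(1+J)$. It has class at most $c$ and order
at most $p^{b+ce}\le p^{13c^2b}$. Identify $Y=R_c$ with its central
subgroup $0\times(1+R_c)$. Let $K=P/\ker\theta$ and $E=Y/\ker\theta$,
and let $\pi$ be induced by the projection to $B$.

Apply Lemma \ref{graded}(1) to the projection to $1+J$ of the preimage
of $L$ in $P$. It shows that $\gamma_c(L)$ contains the image of $Y_U$
in $E$. Since $\gamma_c(L)\le\Delta(L)$, we get
$\log_p|E:E\cap\Delta(L)|\le\codim\theta(Y_U)$, and $(*)$ follows.
\end{proof}

\section{Finite $p$-groups whose nilpotency class is arbitrary}

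When the class is allowed to grow, two independent elements suffice to
generate $E$, just as two non-commuting elements of a metahamiltonian
$p$-group generate a subgroup containing the derived group.

\begin{thm}\label{unbounded}
There is an absolute constant $\varepsilon>0$ such that
$$\varepsilon\,\frac{k^2}{\log k}\le f_p(k)\le4(k+1)(k+2)$$
for all primes $p$ and all $k\ge2$.
\end{thm}
\begin{proof}
By Lemma \ref{abelian}, we may apply Lemma \ref{chain} with
$m\le4(k+1)$. Parts (1) and (2) give the upper bound.

For $l\ge11$, let $k_l=2880(l+3)2^l$. The group of Lemma \ref{Kl} below
satisfies $(*)$ with $s=w$. Indeed, the left side of $(*)$ is at most
$w$ if $\dim\pi(L)\le1$, and is $0$ otherwise. So Lemma \ref{key} gives
a $p$-group $G$ with $\sbr(G)\le k_l$ and
$$\log_p|G:Z(G)|\ge320(l+3)4^l=\frac{k_l^2}{25920(l+3)}.$$
For $k\ge k_{11}$, choose $l$ with $k_l\le k<k_{l+1}$. Then $k\le3k_l$
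and $l+3\le\log k$, so $f_p(k)\ge2^{-18}k^2/\log k$. Since
$f_p(k)\ge2$, the smaller values of $k$ are covered by decreasing the
constant.
\end{proof}

For the rest of the section, let $l\ge11$ and
$$b=2^l,\qquad e=8b,\qquad n_0=2l+6,\qquad m=2n_0,\qquad c=20m.$$
Then $c=80(l+3)<b$. We use the field $F$ of order $p^e$ and the ring
$R$ of Section 2.

\begin{lem}\label{subspace}
There is a subspace $B$ of $F$ of dimension $b$ with the following
property. For every $2$-dimensional subspace $U$ of $B$, the Lie
$\Fp$-algebra generated by $Ut$ contains $R_n$ for $m\le n\le c$.
\end{lem}
\begin{proof}
Consider the homogeneous elements of degree $n_0$ in the free
associative $\Fp$-algebra on $X_0,X_1$. Define a linear map
$\ell\mapsto P_\ell$ from this space to $\Fp[T]$ by
$$X_{i_0}X_{i_1}\cdots X_{i_{n_0-1}}\longmapsto
T^{\,i_0+i_1p+\dots+i_{n_0-1}p^{n_0-1}}.$$
Distinct words give distinct exponents. So the map is injective, and
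$\deg P_\ell<p^{n_0}$. Since $(xt)\alpha=\alpha^p(xt)$, we have
$$\ell(xt,\alpha xt)=P_\ell(\alpha)(xt)^{n_0}
\quad\mbox{for all }x,\alpha\in F.$$
By Witt's formula, the Lie elements of degree $n_0$ form a space of
dimension at least
$$(2^{n_0}-2^{n_0/2+1})/n_0\ge2^{n_0/2}=8b.$$
Fix a subspace $\mathcal P$ of it of dimension $5b$. Let $\Omega$ be the
set of all roots in $F$ of the polynomials $P_\ell$ with
$0\ne\ell\in\mathcal P$. Then $|\Omega|\le p^{5b+n_0}\le p^{6b}$.

We construct $B$ so that each $2$-dimensional subspace has a basis
$x,y$ with $y/x\notin\Omega$. Suppose that $B_0$ has this property and
$\dim B_0<b$. The set
$$B_0\cup\{\alpha x-x'\mid\alpha\in\Omega,\ x,x'\in B_0\}$$
has at most $p^{b-1}+p^{8b-2}<|F|$ elements. Choose $z$ outside it. A
$2$-dimensional subspace of $B_0+\Fp z$ which is not in $B_0$ has a
basis $x,z+x'$ with $x,x'\in B_0$, and $(z+x')/x\notin\Omega$. So
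$B_0+\Fp z$ also has the property. Starting from $0$, we reach
dimension $b$.

Let $U\le B$ have dimension $2$, and let $\mathcal M$ be the Lie
algebra generated by $Ut$. For a basis $x,y$ as above, the map
$\ell\mapsto\ell(xt,yt)$ is injective on $\mathcal P$. Hence
$\dim\mathcal M_{n_0}\ge5b$. Lemma \ref{twisted}(1), with $\xi=xt$,
gives $\dim\mathcal M_{j+1}\ge\dim\mathcal M_j-1$ for all $j$.

Now let $m\le n\le c$. Then $n-n_0\ge n_0$, so
$\dim\mathcal M_{n-n_0}\ge5b-n>4b$. If $\mathcal M_n\ne R_n$, then a
non-zero linear form on $R_n$ vanishes on
$[\mathcal M_{n_0},\mathcal M_{n-n_0}]$. By Lemma \ref{twisted}(2),
$$\dim\mathcal M_{n-n_0}\le8b-(5b-n)<4b,$$
which is impossible.
\end{proof}

To obtain a central subgroup of large rank, we pass to $3\times3$
matrices. Let $J$ be the algebra of all matrices
$$(u,v,v',z):=\begin{pmatrix}0&v&z\\0&u&v'\\0&0&0\end{pmatrix},
\qquad u,v,v',z\in tR/t^{c+1}R.$$
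It is graded by the degree in $t$, and
$$(u_1,v_1,v_1',z_1)(u_2,v_2,v_2',z_2)
=(u_1u_2,\ v_1u_2,\ u_1v_2',\ v_1v_2').$$
With $B$ as in Lemma \ref{subspace}, define an injective linear map
$\iota:B\to J_1$ by
$$\iota(x)=(xt,\ x^pt,\ x^pt,\ 0).$$

\begin{lem}\label{generation}
Suppose that $U$ is a $2$-dimensional subspace of $B$, and let $\LL$ be
the Lie algebra generated by $\iota(U)$. Then $\LL_n=J_n$ for
$10m\le n\le c$.
\end{lem}
\begin{proof}
The coordinate $u$ is an algebra homomorphism. So by Lemma
\ref{subspace}, for $m\le n\le c$ and $a\in R_n$, we can choose
$\widehat a\in\LL_n$ with first coordinate $a$.

\medskip

Step 1: $\LL$ has a homogeneous element of degree at most $2m+2$ with
$u=0$ and $v\ne0$.

Suppose that it has none. Then for $m\le n\le2m+2$ there is an additive
map $\delta_n:F\to F$ such that every element of $\LL_n$ with
$u=\alpha t^n$ has $v=\delta_n(\alpha)t^n$. Let $i=m$ and
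$j\in\{m+1,m+2\}$. Taking brackets of elements of $\LL_i$ and $\LL_j$,
we get
\begin{equation}\label{cocycle}
\delta_{i+j}(\alpha\beta^{p^i}-\beta\alpha^{p^j})
=\delta_i(\alpha)\beta^{p^i}-\delta_j(\beta)\alpha^{p^j}
\quad\mbox{for all }\alpha,\beta\in F.
\end{equation}
Every additive map $F\to F$ is an $F$-linear combination of the maps
$\alpha\mapsto\alpha^{p^r}$, where $r\in\ZZ/e\ZZ$. The functions
$\alpha^{p^r}\beta^{p^s}$, indexed by the pairs
$(r,s)\in(\ZZ/e\ZZ)^2$, are linearly independent over $F$.

Write $\delta_{i+j}(\alpha)=\sum_r\kappa_r\alpha^{p^r}$. The left side
of (\ref{cocycle}) has coefficient $\kappa_r$ at $(r,r+i)$ and
$-\kappa_r$ at $(r+j,r)$. All these pairs are distinct, since
$0<i+j<e$. The right side involves only pairs with second entry $i$ or
first entry $j$. So $\kappa_r\ne0$ implies
$r\in\{0,j\}\cap\{0,i\}=\{0\}$.

Put $n=2m+1$. We have shown that $\delta_n(\alpha)=\kappa\alpha$ and
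$\delta_{n+1}(\alpha)=\kappa'\alpha$ for some $\kappa,\kappa'\in F$.
Taking brackets of elements of $\LL_n$ with $\iota(x)$, we get
$$\kappa'(\alpha x^{p^n}-x\alpha^p)=\kappa\alpha x^{p^n}-x^p\alpha^p
\quad\mbox{for all }\alpha\in F,\ x\in U.$$
The coefficients of $\alpha^p$ give $x^p=\kappa'x$ for all $p^2$
elements $x$ of $U$. But this equation has at most $p$ roots.

\medskip

Step 2: $\LL$ has a homogeneous element of degree at most $2m+2$ with
$u=0$ and $v'\ne0$.

Suppose that it has none, and define $\delta_n$ using $v'$ instead of
$v$. The right side of (\ref{cocycle}) becomes
$\alpha\delta_j(\beta)^{p^i}-\beta\delta_i(\alpha)^{p^j}$. This
involves only pairs with an entry $0$. So $\kappa_r\ne0$ implies
$r\in\{0,-i\}\cap\{0,-j\}=\{0\}$. With $n,\kappa,\kappa'$ as before, we
now get
$$\kappa'(\alpha x^{p^n}-x\alpha^p)
=\alpha x^{p^{n+1}}-x\kappa^p\alpha^p.$$
The coefficients of $\alpha$ give $y^p=\kappa'y$ for the $p^2$ elements
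$y=x^{p^n}$ with $x\in U$. This is again impossible.

\medskip

Step 3: Separation of $v$ and $v'$.

An asterisk denotes an entry whose value is not needed. For
$\xi=(0,v,v',*)$ we have $[\xi,\widehat a]=(0,va,-av',*)$. Since $m<e$,
there is $\beta\in F$ with $\beta^{p^m}+\beta\ne0$. Put $a_1=t^m$ and
$a_2=\beta t^m$, so that $\rho=a_1a_2+a_2a_1\ne0$. Then
\begin{align*}
[[\xi,\widehat{a_1}],\widehat{a_2}]+[\xi,\widehat{a_2a_1}]
&=(0,v\rho,0,*),\\
[[\xi,\widehat{a_1}],\widehat{a_2}]-[\xi,\widehat{a_1a_2}]
&=(0,0,\rho v',*).
\end{align*}
Apply these identities to the elements of Steps 1 and 2, respectively.
As $R$ has no zero divisors, we obtain homogeneous elements
$$\eta=(0,v_0,0,*),\qquad\eta'=(0,0,v_0',*)$$
of $\LL$, of degree at most $4m+2$, with $v_0\ne0$ and $v_0'\ne0$.

\medskip

Step 4: Conclusion.

For $0\ne y\in R_d$ we have $yR_i=R_iy=R_{d+i}$. Take the brackets of
$\eta$ and $\eta'$ with the elements $\widehat a$. They show that, for
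$5m+2\le n\le c$ and all $v,v'\in R_n$, the space $\LL_n$ contains
elements $(0,v,0,*)$ and $(0,0,v',*)$. Moreover,
$$[\eta,(0,0,v',*)]=(0,0,0,v_0v').$$
If $10m\le n\le c$, then $n-\deg\eta\ge5m+2$. Hence $\LL_n$ contains
$(0,0,0,z)$ for all $z\in R_n$. These three kinds of elements, together
with the $\widehat a$ for $a\in R_n$, span $J_n$.
\end{proof}

\begin{lem}\label{Kl}
There are a $p$-group $K$ with $\log_p|K|\le2560(l+3)2^l$, an
epimorphism $\pi:K\to B$, and an elementary abelian subgroup
$E\le Z(K)\cap\ker\pi$ of rank $w=320(l+3)2^l$, such that
$E\le\gamma_3(L)$ for every $L\le K$ with $\dim\pi(L)\ge2$.
\end{lem}
\begin{proof}
Let $K=1+\iota(B)+J_2+\dots+J_c$, and put $\pi(1+\iota(x)+\cdots)=x$.
Then $\log_p|K|\le4ec=2560(l+3)2^l$. Let
$$E=\{1+(0,0,0,z)\mid z\in R_{10m+1}+\dots+R_{20m}\}.$$
The matrices $(0,0,0,z)$ annihilate $J$ on both sides. So $E$ is
central and elementary abelian, of rank $10me=w$. If
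$\dim\pi(L)\ge2$, then Lemmas \ref{generation} and \ref{graded}(2) give
$E\le\gamma_{10m}(L)\le\gamma_3(L)$.
\end{proof}

\section{Groups whose subgroups have at most $n$ conjugates}

Let $\zeta(n)$ be the supremum of $|G:Z(G)|$ over all groups $G$,
finite or infinite, in which every subgroup has at most $n$ conjugates.

\begin{thm}\label{general}
There is an absolute constant $\varepsilon'>0$ such that, for all
$n\ge4$,
$$n^{\varepsilon'\log n/\log\log n}\le\zeta(n)\le n^{76\log n}.$$
\end{thm}
\begin{proof}
The lower bound follows from Theorem \ref{unbounded} with $p=2$ and
$k=\lfloor\log n\rfloor$.

Suppose that every subgroup of $G$ has at most $n$ conjugates. By
Theorem \ref{Neumann}, $G=HZ(G)$ for some finitely generated subgroup
$H$, and $H/Z(H)\cong G/Z(G)$ is finite. Then $Z(H)$ is finitely
generated, so it has a torsion-free subgroup $T$ of finite index. By
Schur's theorem $H'$ is finite. Hence $T\cap H'=1$ and
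$Z(H/T)=Z(H)/T$. The upper bound now follows from Lemma \ref{finite}
below, applied to $H/T$.
\end{proof}

\begin{lem}\label{finite}
Suppose that $G$ is a finite group in which every subgroup has at most
$n$ conjugates, where $n\ge4$. Then $|G:Z(G)|\le n^{76\log n}$.
\end{lem}
\begin{proof}
Let $S$ be maximal among the soluble subgroups of $G$. If $g$
normalizes $S$, then $S\langle g\rangle$ is soluble. So $N_G(S)=S$ and
$|G:S|\le n$. By Theorem \ref{Carter}, $S$ has a nilpotent subgroup $C$
with $N_S(C)=C$, and hence $|S:C|\le n$.

Let $k_p$ be the subgroup breadth of the Sylow $p$-subgroup of $C$.
Taking a product of one suitable subgroup from each Sylow subgroup, we
see that $\prod_pp^{k_p}\le n$. By Lemma \ref{abelian}, $C$ has an
abelian subgroup $A$ of index at most $16n^4$. Thus
$$M:=|G:A|\le16n^6\le n^8.$$

Let $g\in G$. The subgroup $N_A(\langle g\rangle)$ has index at most
$n$ in $A$. It centralizes $\langle g\rangle\cap A$, which has index at
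most $M$ in $\langle g\rangle$. So it induces at most $M$ automorphisms
on $\langle g\rangle$, and $|A:C_A(g)|\le nM\le n^9$.

The group $G$ is generated by $A$ and at most $\log M\le8\log n$
further elements. Their common centralizer in $A$ lies in $Z(G)$.
Therefore $|G:Z(G)|\le n^8\cdot n^{72\log n}\le n^{76\log n}$.
\end{proof}

\medskip

Theorems \ref{bounded}, \ref{unbounded} and \ref{general} and Corollary
\ref{false} together give our result.

\medskip

\noindent{\bf Main Theorem.} {\it Bohanon's conjecture is false for
every prime $p$, even for groups of class $2$. There are positive
constants $\varepsilon_c$, $\varepsilon$ and $\varepsilon'$,
independent of $p$, such that for all $c\ge2$, $k\ge2$ and $n\ge4$:
\begin{enumerate}
\item[\rm(1)] $\varepsilon_ck^{2-1/(c+1)}\le f_{p,c}(k)\le
24c^2k^{2-1/(c+1)}$;
\item[\rm(2)] $\varepsilon k^2/\log k\le f_p(k)\le4(k+1)(k+2)$;
\item[\rm(3)] $n^{\varepsilon'\log n/\log\log n}\le\zeta(n)\le
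n^{76\log n}$.
\end{enumerate}}

\end{document}
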